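\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Pone}{\mathbb{P}^1_{\C}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Vanishing cycles and Shimura curves]
{On vanishing cycles and Shimura curves in the Schottky locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kukulies: for large $g$, no rational Shimura curve with
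strictly maximal Higgs field is generically contained in the Schottky locus. Our bound is explicit
and independent of the number of cusps.

The proof looks at a single degenerate fiber. Its vanishing cycles define maps of bounded degree
from each smooth fiber to an elliptic curve, and Castelnuovo's inequality then bounds the genus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a rational Shimura curve $U=\Pone-S$ with its map to the moduli space $\Ag$ of
principally polarized Abelian varieties of dimension $g$. The purpose of this note is a short proof
of the following result.

\begin{theorem}[Rational Shimura curves]\label{main1}
If $U$ has a strictly maximal Higgs field and lies in the closure of the Schottky locus, then
$g\leq 6235$.
\end{theorem}

With an unspecified bound depending on $\#S$, this is the main theorem of Kukulies \cite{Ku}.

The terminology is that of \cite{Ku}. Let $Y$ be a smooth connected projective curve over $\C$, let
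$S\subset Y$ be finite, and let $A\to U=Y-S$ be a principally polarized Abelian scheme of relative
dimension $g$. For a Shimura curve, $A\to U$ is the universal family. The family \emph{lies in the
closure of the Schottky locus} if its geometric generic fiber is the polarized Jacobian of a smooth
curve. The same then holds for all but finitely many closed fibers.

Suppose that the family is semistable, so that the monodromy around each point of $S$ is unipotent.
The Deligne extension of its first cohomology gives Hodge bundles $F^{1,0}$ and $F^{0,1}$ on $Y$,
dual to each other, and a Higgs field
\[ \theta: F^{1,0}\longrightarrow F^{0,1}\otimes\Omega^1_Y(\log S). \]
The Higgs field is \emph{strictly maximal} if $F^{1,0}$ is ample and $\theta$ is an isomorphism. No
other property of Shimura curves will be used.

Kukulies starts from a theorem of Viehweg and Zuo \cite[Thm.~0.2]{VZ}, by which such a family over
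$\Pone$ is isogenous to a power of a modular family of elliptic curves. He descends to a number
field, reduces modulo a prime, and counts the nodes in the fibers by means of the Weil conjectures
and Deligne's equidistribution theorem.

Stronger results have been found since. Lu and Zuo \cite[Thm.~A]{LZ} obtained the bound $g\leq 11$
for a base curve of any genus. They compare an inequality of Miyaoka--Yau type with sharp slope
inequalities, keeping track of the singular fibers of compact type and of the ramification of the
Torelli map. Peters \cite{Pe} simplified their argument in the case where $U$ itself carries a
family of curves. His proof rests on the logarithmic Bogomolov--Miyaoka--Yau inequality and on
Moriwaki's inequality. A recent preprint of Chen \cite{Ch} announces, by a much longer argument,
that for $g\geq 1000$ no special subvariety of positive dimension is generically contained in the
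Schottky locus.

Our constant is worse than theirs, and what we contribute is the proof. It uses no arithmetic, no
Miyaoka--Yau or slope inequality, and no decomposition theorem for Higgs bundles. It also gives the
second theorem of \cite{Ku}, without the hypothesis made there that $E\to Y$ be defined over a
number field.

\begin{theorem}[Powers of a family of elliptic curves]\label{main2}
Let $E\to Y$ be a non-isotrivial family of elliptic curves whose $j$-map has degree $d$. If the
Jacobian of a family $C\to Y$ of curves of genus $g$ is $Y$-isogenous to the $g$-fold product of
$E\to Y$, then $g\leq 4d^4+1$.
\end{theorem}

Here too the bound $g\leq 11$ is known: de Gaay Fortman and Schreieder \cite{GS} deduce it from
\cite{LZ}.

Both theorems come from one observation. Let $1+N$ be the unipotent monodromy at a cusp, and let
$\delta$ be a vanishing cycle there. Using a second element of the monodromy group, we find an
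integral class $\delta'$ which spans a Hodge structure of rank two with $\delta$ and satisfies
$N\delta'=m\delta$. The number $m>0$ is read off from two $2\times2$ matrices and does not involve
$g$. The pair $\delta,\delta'$ defines a map of degree $|\langle\delta',\delta\rangle|$ to an
elliptic curve. By the Picard--Lefschetz formula,
$m\,|\langle\delta',\delta\rangle|=|\langle\delta',N\delta'\rangle|$ is a sum of squares, one of
which is $\langle\delta',\delta\rangle^2$. So the degree is at most $m$. These maps account for all
of the first cohomology of the curve, and this forces $g\leq m^2+1$.

We do not know of an earlier use of this observation. The other ingredients are standard.
Proposition (\ref{period}) is a real form of the tensor decomposition in \cite[Prop.~1.4]{VZ}; for
rigidity proofs by the equality case of the Schwarz lemma, compare \cite{Sp}. Proposition
(\ref{cusps}) is the usual packing argument for horoballs. Castelnuovo's inequality has long been
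applied along towers of subfields in the study of gonality, see for instance \cite{NS}.

\section{Period maps and maximal Higgs fields}

Let $A\to U=Y-S$ be a principally polarized Abelian scheme of relative dimension $g$. Over the
universal covering of $U$, we identify the first real cohomology groups of all fibers with one
vector space $H$. It contains the lattice $H_\Z$ of integral classes and carries the symplectic form
$\langle\ ,\ \rangle$ given by the polarization. Both are preserved by the monodromy action of
$\pi_1(U)$. A \emph{local monodromy} is the operator attached to a conjugate of a small loop, of
either orientation, around a point of $S$. Each point $\tau$ of the universal covering determines a
complex structure $I_\tau$ on $H$, whose eigenspaces are $H^{1,0}$ and $H^{0,1}$.

\begin{definition}[Splitting]
A \emph{splitting} of $A\to U$ is an isomorphism $H\simeq\R^2\otimes\R^g$ under which every
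$I_\tau$ acts on the first factor alone. Given a splitting, we identify a real $2\times 2$ matrix
$M$ with the operator $M\otimes 1$ on $H$.
\end{definition}

An isogeny to a power of a family of elliptic curves gives a splitting at once. The rest of this
section is needed only for Theorem (\ref{main1}).

Assume that $A\to U$ is semistable with strictly maximal Higgs field. Let $q$ be the genus of $Y$
and $s=\#S$. Taking degrees on both sides of $\theta$ gives
\begin{equation}\label{arakelov}
0<2\deg F^{1,0}=g\,(2q-2+s).
\end{equation}
Hence $U=\Gamma\backslash\bH$, where $\bH$ is the upper half-plane and $\Gamma\simeq\pi_1(U)$ is a
discrete subgroup of $\PSL_2(\R)$. The loops around the points of $S$ generate the stabilizers of
the cusps of $\Gamma$. By Gauss--Bonnet, the area form $\mu$ of the metric of curvature $-1$
satisfies $\int_U\mu=2\pi(2q-2+s)$.

\begin{proposition}[Existence of a splitting]\label{period}
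There is a splitting of $A\to U$ for which every parabolic element of $\Gamma$ acts on $H$ by its
unipotent lift to $\SL_2(\R)$.
\end{proposition}

\begin{proof}
Identify $\bH$ with the unit disc, with coordinate $t$. A real symplectic basis of $H$ identifies
Siegel space with the domain of complex symmetric $g\times g$ matrices of operator norm less than
$1$. The symplectic group acts transitively on this domain, and the stabilizer $\mathrm{U}(g)$ of
$0$ acts by $Z\mapsto kZk^{\mathsf T}$. If $Z(t)$ denotes the period map, the first Chern form of
the Hodge metric on $F^{1,0}$ is
\[ \eta=\frac{1}{2\pi i}\,\partial\bar\partial\log\det(1-Z\bar Z). \]
As the local monodromies are unipotent, $\int_U\eta=\deg F^{1,0}$, see \cite[(1.11)]{Zu}.

Given a point of the disc, we may choose the coordinate and the basis so that this point is $t=0$
and $Z(0)=0$. Put $P=Z'(0)$. At this point $\mu=2i\,dt\wedge d\bar t$, and therefore
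$\eta=\tr(P\bar P)\,\mu/4\pi$. The Schwarz lemma, applied to the functions $v^*Z(t)u$ for unit
vectors $u,v\in\C^g$, shows that $P$ has operator norm at most $1$. So $\eta\leq g\mu/4\pi$ at every
point, with equality only if $P$ is unitary. By \eqref{arakelov} both sides have the same integral
over $U$. Thus $P$ is unitary.

A symmetric unitary matrix has the form $kk^{\mathsf T}$ with $k$ unitary, so we may assume $P=1$.
The equality case of the Schwarz lemma now gives $u^*Z(t)u=t$ for all unit vectors $u$, that is,
$Z(t)=t\cdot 1$. This says that $H$ is the orthogonal sum of $g$ copies of the standard variation of
Hodge structures $\R^2$ over $\bH$, and so it provides a splitting.

Let $\gamma\in\Gamma$ be parabolic, let $T$ be its action on $H$, and let $T_0\in\SL_2(\R)$ be its
unipotent lift. Both operators are symplectic and unipotent, and both conjugate $I_\tau$ into
$I_{\gamma\tau}$. Hence $T_0^{-1}T$ commutes with all $I_\tau$, and in particular it preserves a
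Hodge metric. The $I_\tau$ generate the algebra of $2\times2$ matrices, so $T_0^{-1}T$ also commutes
with $T_0$. Then $T$ commutes with $T_0$, and $T_0^{-1}T$ is unipotent. A unipotent isometry is the
identity, so $T=T_0$.
\end{proof}

If $U$ has many cusps compared with its area, two of them must be close together.

\begin{proposition}[Two neighboring cusps]\label{cusps}
Assume $s\geq1$, and let $r$ be a real number greater than $2\pi(2q-2+s)/s$. After conjugation in
$\PSL_2(\R)$, the group $\Gamma$ has two cusps whose stabilizers are generated by
\[ \mat1101\quad\text{and}\quad\mat10c1,\qquad\text{where } 0<c<r^2. \]
\end{proposition}

\begin{proof}
For each cusp $x\in\partial\bH$, take a coordinate $\tau$ on $\bH$ in which $x=\infty$ and the
stabilizer $\Gamma_x$ is generated by $\tau\mapsto\tau+1$. It is unique up to a real translation.
Put $B_x=\{\im\tau>1/r\}$. These sets are permuted by $\Gamma$, and $\Gamma_x\backslash B_x$ has area
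$r$. If they were pairwise disjoint, $U$ would contain $s$ disjoint regions of area $r$, contrary to
the choice of $r$.

So $B_x$ meets $B_{x'}$ for some $x'\neq x$. Choose the coordinate $\tau$ for $x$ such that $x'=0$.
Then $\Gamma_{x'}$ is generated by $\smat10c1$ for some $c>0$, and $-1/(c\tau)$ is a coordinate for
$x'$. At a point of $B_x\cap B_{x'}$ we get
\[ \frac1{r^2}<\im\tau\cdot\im\frac{-1}{c\tau}=\frac{(\im\tau)^2}{c\,|\tau|^2}\leq\frac1c.
\qedhere \]
\end{proof}

\section{Reduction to one degenerate fiber}

A family in the closure of the Schottky locus may come from a family of curves only after a double
covering. For this reason we work with the square of a local monodromy. The next proposition
combines three classical theorems.

\begin{proposition}[Vanishing cycles]\label{vanishing}
Let $A\to U$ lie in the closure of the Schottky locus, with $g\geq2$. Let $T$ be a local monodromy
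such that $T^2$ is unipotent. Then there are classes $\delta_1,\dots,\delta_k\in H_\Z$ and a sign
such that
\begin{equation}\label{PL}
(T^2-1)\,x=\pm\sum_{j=1}^k\langle x,\delta_j\rangle\,\delta_j\qquad\text{for all }x\in H.
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\C(Y)$. By the precise form of Torelli's theorem \cite{Se}, a principally polarized Abelian
variety over $K$ which is the Jacobian of a smooth curve over $\overline K$ is already one over
$K(\sqrt h)$ for some $h\in K^*$. Let $y\in S$ be the point belonging to $T$, let $t\in K$ be a
uniformizer at $y$, and let $Y'$ be the curve with function field $K(\sqrt h,\sqrt t)$. Since
$\C((\sqrt t))$ is the only quadratic extension of $\C((t))$, a point $y'\in Y'$ above $y$ has
ramification index $2$.

Thus we have a family of curves over $Y'$ whose monodromy around $y'$ is the unipotent operator
$T^2$. By the semistable reduction theorem \cite[IX, 3.5]{SGA}, \cite[\S2]{DM}, the fiber of its
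minimal regular model at $y'$ is reduced and has only nodes as singularities. For such a fiber,
\eqref{PL} is the Picard--Lefschetz formula \cite[X, \S9]{ACG}, the $\delta_j$ being the Poincar\'e
duals of the vanishing cycles of the nodes.
\end{proof}

\section{Bounding the genus by maps to elliptic curves}

Let $K$ and $L$ be function fields of complex curves, of genera $g_K$ and $g_L$, and let their
compositum $KL$ have degree $a$ over $K$ and degree $b$ over $L$. Castelnuovo's inequality
\cite[Thm.~3.11.3]{St} states that $g_{KL}\leq a\,g_K+b\,g_L+(a-1)(b-1)$. For $g_L=1$ it reads
\begin{equation}\label{CS}
g_{KL}-1\leq a\,(g_K-1)+ab.
\end{equation}

\begin{proposition}[Many maps of small degree]\label{castelnuovo}
Let $X$ be a smooth projective curve of genus $g\geq1$. Let $f_i:X\to E_i$ be finitely many
non-constant maps of degree at most $m$ to elliptic curves, such that the spaces $f_i^*H^1(E_i,\R)$
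span $H^1(X,\R)$. Then $g\leq m^2+1$.
\end{proposition}

\begin{proof}
Let $L_i\subset\C(X)$ be the function field of $E_i$. Omit each $L_i$ which lies in the compositum
of its predecessors, and renumber. The fields $K_i=L_1\cdots L_i$ then form a chain
$K_1\subsetneq\dots\subsetneq K_l$. Let $g_i$ be the genus of $K_i$, and put
\[ n_i=[\C(X):K_i],\qquad a_i=[K_{i+1}:K_i]=n_i/n_{i+1}\geq 2. \]
We have $g_1=1$. We also have $g_l\geq g$, because all the given maps factor through the curve with
function field $K_l$. Since $[K_{i+1}:L_{i+1}]\leq m/n_{i+1}$, inequality \eqref{CS} yields
\[ n_{i+1}(g_{i+1}-1)\leq n_i(g_i-1)+a_i\,m. \]
Add these inequalities. As a sum of integers $\geq2$ is at most their product,
\[ g-1\leq n_l(g_l-1)\leq m\sum_i a_i\leq m\prod_i a_i\leq m\,n_1\leq m^2. \qedhere \]
\end{proof}

We now construct such maps from the vanishing cycles.

\begin{theorem}[Bound in terms of the monodromy]\label{key}
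Let $A\to U$ lie in the closure of the Schottky locus. Suppose that it has a splitting for which a
local monodromy $T$ and an element $R$ of the monodromy group take the form
\[ T=\pm\mat1n01,\qquad R=\pm\mat10c1 \]
with real numbers $n,c>0$. Then $g\leq(2nc)^2+1$.
\end{theorem}

\begin{proof}
We may assume $g\geq2$. Let $e_1,e_2$ be the standard basis of $\R^2$, and put $m=2nc$ and
$N=T^2-1=\smat0{2n}00$. Take the classes $\delta_j$ of Proposition (\ref{vanishing}), omitting those
which are zero. By \eqref{PL},
\begin{equation}\label{squares}
|\langle x,Nx\rangle|=\sum_j\langle x,\delta_j\rangle^2\qquad\text{for all }x\in H.
\end{equation}

The kernel and the image of $N$ both equal $e_1\otimes\R^g$. The span of the $\delta_j$ contains the
image by \eqref{PL}. It is orthogonal to the kernel by \eqref{squares}, so its dimension is at most
$g$. Hence $\delta_j=e_1\otimes w_j$, where the vectors $w_j$ span $\R^g$. The operator
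$\smat00c0=\pm R-1$ preserves $H_\Z$, so the classes
\[ \delta_j'=c\,e_2\otimes w_j \]
are integral as well. They satisfy $N\delta_j'=m\,\delta_j$, and together with the $\delta_j$ they
span $H$.

Choose a fiber of $A\to U$ which is the Jacobian of a smooth curve $X$. This identifies $H_\Z$ with
$H^1(X,\Z)$, and $\langle\ ,\ \rangle$ with the cup product up to sign. The complex structure acts
on the factor $\R^2$ and has no real eigenvector, so
$H^{1,0}(X)=(e_1+zc\,e_2)\otimes\C^g$ for some $z\in\C-\R$. Therefore $\delta_i+z\delta_i'$ is the
class of a non-zero holomorphic form $\omega_i$ on $X$. Its periods lie in $\Z+z\Z$, so integration
of $\omega_i$ defines a non-constant map
\[ f_i:X\longrightarrow\C/(\Z+z\Z). \]
Write the points of $\C$ as $u+zv$ with $u,v$ real. In cohomology, $f_i^*du=\delta_i$ and
$f_i^*dv=\delta_i'$, whence $\deg f_i=|\langle\delta_i',\delta_i\rangle|$. Taking $x=\delta_i'$ in
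\eqref{squares}, we find
\[ m\deg f_i=|\langle\delta_i',N\delta_i'\rangle|
   =\sum_j\langle\delta_i',\delta_j\rangle^2\geq(\deg f_i)^2. \]
So $\deg f_i\leq m$ for all $i$, and Proposition (\ref{castelnuovo}) gives $g\leq m^2+1$.
\end{proof}

\section{Conclusion}

It remains to exhibit $T$ and $R$ in the two situations of the introduction. We begin with powers of
a family of elliptic curves.

\begin{proof}[Proof of Theorem \textup{(\ref{main2})}]
Choose a Zariski open set $U\subset Y$ over which $C$ and $E$ are smooth and the isogeny is defined,
and such that the $j$-map restricts to an unramified covering $U\to W$ of degree $d$ of an open set
$W\subset\C-\{0,1728\}$. Let $A\to U$ be the Jacobian of $C$, and let $E_0$ be a fiber of $E$ over
$U$. The isogeny gives a splitting $H\simeq H^1(E_0,\R)\otimes\R^g$, and $\pi_1(U)$ acts on the
first factor through the monodromy group $G\subset\SL_2(\Z)$ of $E$.

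The $j$-map is not constant, so it has a pole, of some order $n\leq d$. There $E$ has Kodaira type
$I_n$ or $I_n^*$. In a suitable basis of $H^1(E_0,\Z)$, the local monodromy is therefore
$T=\pm\smat1n01$, see \cite[V.10]{BHPV}.

Modulo $\pm1$, the monodromy representation of $E$ is the composition
$\pi_1(U)\to\pi_1(W)\to\PSL_2(\Z)$. The image of the first map has index $d$. The second map is
surjective, because the preimage of $W$ in $\bH$ is connected. So the image of $G$ has index at most
$d$ in $\PSL_2(\Z)$, and two of the $d+1$ matrices $\smat10i1$, $0\leq i\leq d$, lie in the same
coset. Hence $G$ contains an element $R=\pm\smat10c1$ with $1\leq c\leq d$. Theorem (\ref{key})
gives $g\leq(2nc)^2+1\leq4d^4+1$.
\end{proof}

For strictly maximal Higgs fields, we obtain a bound over every non-compact base curve.

\begin{theorem}[Bound for strictly maximal Higgs fields]\label{general}
Let $Y$ have genus $q$, and let $S\subset Y$ consist of $s\geq1$ points. If a semistable family
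$A\to Y-S$ has a strictly maximal Higgs field and lies in the closure of the Schottky locus, then
\[ g\leq 64\pi^4\left(\frac{2q-2+s}{s}\right)^4+1. \]
\end{theorem}

\begin{proof}
Let $r>2\pi(2q-2+s)/s$. By Propositions (\ref{period}) and (\ref{cusps}), after a change of basis in
$\R^2$ there is a splitting for which $T=\smat1101$ and $R=\smat10c1$ are local monodromies, with
$0<c<r^2$. Theorem (\ref{key}) gives $g<4r^4+1$. Now let $r$ tend to $2\pi(2q-2+s)/s$.
\end{proof}

For a rational Shimura curve we have $q=0$, and \eqref{arakelov} forces $s\geq3$. Theorem
(\ref{general}) then gives $g<64\pi^4+1<6236$, whatever the value of $s$. Theorem (\ref{main1})
follows.

\end{document}
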